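# Definable orders on minor-free graphs come from spanning forests of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumensath and Courcelle proved that a class of graphs excluding a minor has an MSO₂-definable linear order if and only if deleting k vertices leaves a number of components bounded in terms of k. We give a short proof from first principles. Under this condition a greedy algorithm finds a spanning forest of bounded degree, and such a forest is easy to order. The proof gives a linear bound on the number of components, where the previous bound was exponential. Combined with a theorem of Win, the same approach proves the conjecture of Blumensath and Courcelle on VR-equational classes.

## 1. The theorem

Graphs are finite, simple and undirected. Write c(G) for the number of components of G, and put

$$\operatorname{Sep}(G,k)=\max\{c(G-S): S\subseteq V(G),\ |S|\le k\}.$$

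A class 𝒞 has property SEP(f) if Sep(G,k) ≤ f(k) for all G ∈ 𝒞 and all k. It has property SEP if it has SEP(f) for some f.

MSO₂ is monadic second-order logic on the incidence structure (V ∪ E, inc), and MSO₁ is the same logic on (V, adjacency). A class is *MSOᵢ-orderable* if a single MSOᵢ-formula φ(x,y;Z₁,…,Zₙ) defines a linear order on the vertices of each of its graphs, for suitable values of the set parameters Z₁,…,Zₙ. An order on V extends definably to V ∪ E, by comparing edges lexicographically, so ordering V suffices.

**Theorem.** *Let 𝒞 be a class of graphs that excludes a graph H as a minor. The following are equivalent.*

1. *𝒞 is MSO₂-orderable.*
2. *𝒞 has property SEP.*
3. *𝒞 has property SEP(f) for an elementary function f.*
4. *There is an a such that Sep(G,k) ≤ ak for all G ∈ 𝒞 and all k ≥ 1.*
5. *There is an r such that every G ∈ 𝒞 has a spanning forest with at most r components and maximum degree at most r.*

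### Previous work

The equivalence of (1)–(3) is the main theorem of Blumensath and Courcelle [1, Theorem 4.13]. They also state that f can be taken to be a tower of exponentials whose height is computable from H. Their best bound is Sep(G,k) = O(k2ᵏ) [1, Proposition 4.17]. The theorem has since been applied to order-invariant logics [2], and I know of no other proof.

Their proof takes a normal spanning forest, whose degrees may be unbounded. It orders the children of each vertex by comparing the sets of ancestors to which their subtrees attach, and bounds the ties using complete bipartite minors. The converse uses the composition theorem and an estimate of the number of monadic theories. The exponential bound needs a second analysis of normal forests.

### What is new

The proof below shows that the theorem reduces to its easiest case, that of bounded-degree forests. This simplifies it in three ways.

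- **The formula sees only a forest.** It never inspects the other edges of the graph. Normal forests, attachment sets and the ordering of those sets are not needed.
- **The quantitative statements need no separate proof.** The linear bound (4) is a step of the main argument. It replaces both the count of monadic theories and the second analysis of normal forests.
- **Nothing is quoted.** Sections 2–4 are self-contained. In particular, a Myhill–Nerode argument across one cut replaces the composition theorem for amalgams.

Conditions (4) and (5) are additions to the theorem. The cost is in the constants, which I have not optimised: the formula uses more parameters than that of [1].

Several ingredients are known. Lemma 1 and its proof are Mader's [3]. The device in Lemma 2, contracting components and then counting cliques, is standard in kernelization (see, for example, [4]). A related linear bound for a-connected K_{a,t}-minor-free graphs appears in [5]. Lemma 4 is the usual lexicographic order on a tree, as in [1, Theorem 4.8], and Lemma 5 uses the usual subset construction.

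The key step, Lemma 3, is a weak form of Win's theorem [6]. Excluding a minor allows a one-paragraph greedy proof of it, which I have not seen elsewhere.

## 2. Finding the forest

**Lemma 1 (Mader).** *For t ≥ 1, every nonempty graph of average degree at least 2ᵗ has a Kₜ minor.*

*Proof.* We use induction on t, the case t = 1 being trivial. Pass to a nonempty minor with the fewest vertices subject to |E| ≥ 2ᵗ⁻¹|V|. Contracting an edge uv removes one vertex and 1 + |N(u) ∩ N(v)| edges, so minimality gives |N(u) ∩ N(v)| ≥ 2ᵗ⁻¹. Hence the neighbours of any non-isolated vertex v induce a graph of minimum degree at least 2ᵗ⁻¹. This graph has a Kₜ₋₁ minor, which v extends to a Kₜ minor. ∎

In the next two lemmas, G has no Kₜ minor and δ = 2ᵗ. Thus every nonempty minor of G has average degree less than δ.

**Lemma 2.** *If Sep(G,t) ≤ d, then c(G−S) ≤ (d+1)·2^δ·|S| for every nonempty S ⊆ V(G).*

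*Proof.* Start with the edgeless graph M on S, and go through the components C of G−S one at a time. Let N(C) ⊆ S be the set of neighbours of C.

- If two vertices u,v of N(C) are not yet adjacent in M, add the edge uv to M and charge C to the clique {u,v}.
- Otherwise N(C) is a clique of M, possibly empty. Charge C to this clique.

The final graph M is a minor of G, because each of its edges is realised by a path through its own component. So every clique K of M has fewer than t vertices. It is charged at most once in the first way. It is charged at most d times in the second way, because a component C with N(C) = K is also a component of G−K.

It remains to count cliques. Some vertex of M has degree less than δ, and so lies in at most 2^(δ−1) cliques. Deleting it and repeating shows that M has at most 1 + 2^(δ−1)·|S| ≤ 2^δ·|S| cliques, including the empty one. ∎

**Lemma 3.** *If c(G−S) ≤ a|S| for every nonempty S ⊆ V(G), then G has a spanning forest with c(G) components and maximum degree less than δ(a+1).*

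*Proof.* We process the vertices one at a time. Let S be the set of unprocessed vertices, initially V(G). We maintain a forest F consisting of one spanning tree of each component of G−S.

While S is nonempty, let G′ be obtained from G by contracting each component of G−S to a vertex. This minor has at most (a+1)|S| vertices, so its degrees sum to less than δ(a+1)|S|. Hence some v ∈ S has degree less than δ(a+1) in G′. Add v to F, together with one edge of G from v to each component of G−S adjacent to v. Then remove v from S. This preserves the invariant.

Any edge at v that is added later joins v to a vertex that is now unprocessed. So the final degree of v in F is at most the number of components just joined to v plus the number of neighbours of v in S. This sum is the degree of v in G′. ∎

## 3. The logic

The two lemmas of this section hold for arbitrary graphs.

**Lemma 4.** *For each r, the class of graphs having a spanning forest with at most r components and maximum degree at most r is MSO₂-orderable.*

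*Proof.* Let F be such a forest, and choose a root in each component. Write x ⪯ y if x lies on the path in F from y to its root. Call two vertices *siblings* if they have the same proper ancestors; in particular, all roots are siblings. Choose labels λ(v) ∈ {1,…,r} so that distinct siblings have distinct labels. The parameters are E(F), the set of roots, and the r label classes.

The relation ⪯ is definable. Indeed, x ⪯ y holds if and only if x belongs to every vertex set that is connected in F and contains both y and a root. Hence the following relation is definable:

$$x\preceq y,\quad\text{or there are siblings } x'\preceq x \text{ and } y'\preceq y \text{ with } \lambda(x')<\lambda(y').$$

Each vertex is determined by the word of labels on the path from its root. The displayed relation is the lexicographic order of these words, so it is a linear order. ∎

**Lemma 5.** *Every MSO₂-orderable class has property SEP.*

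*Proof.* Suppose φ(x,y;Z̄) defines a linear order on G with parameters P̄, and let S be a set of at most k vertices. Pick one vertex in each component of G−S, and number these so that v₁ < ⋯ < vₘ. Let L consist of the vertices of the odd-numbered components and all edges incident with them. Let R = (V ∪ E) ∖ L. The only incidences between L and R are between edges in L and vertices in S.

As usual, we treat elements as singleton sets. Formulas are then built using ¬, ∧ and ∃X from the atoms X ⊆ Y and Inc(X,Y). The latter says that some vertex in X is incident with some edge in Y.

A *left assignment* α gives each variable a subset of L, and a *right assignment* β gives each variable a subset of R. Write α ∪ β for their union, taken variable by variable. Call α and α′ *ψ-equivalent* if, for every β, the formula ψ has the same truth value under α ∪ β and α′ ∪ β.

We claim that the number of ψ-equivalence classes is at most some q(ψ) that depends only on ψ and k. We use induction on ψ.

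- For X ⊆ Y, the class of α is determined by whether α(X) ⊆ α(Y). Take q = 2.
- For Inc(X,Y), it is determined by whether Inc(α(X),α(Y)) holds and by which vertices of S are incident with an edge in α(Y). Take q = 2ᵏ⁺¹.
- Take q(¬ψ) = q(ψ) and q(ψ ∧ χ) = q(ψ)q(χ).
- For ∃Xψ, the class of α is determined by the set of ψ-classes of the assignments α[X ↦ A] with A ⊆ L. Indeed, suppose α′ gives the same set. In any witness for X under α ∪ β, we can replace the part A in L by a set A′ such that α′[X ↦ A′] is ψ-equivalent to α[X ↦ A]. This gives a witness under α′ ∪ β. Take q(∃Xψ) = 2^q(ψ).

For odd i, let αᵢ assign ({vᵢ}, ∅, P̄ ∩ L) to (x,y,Z̄). If i < j are odd, then vᵢ < vᵢ₊₁ < vⱼ. So the right assignment (∅, {vᵢ₊₁}, P̄ ∩ R) shows that αᵢ and αⱼ are not φ-equivalent. Therefore m ≤ 2q(φ). ∎

## 4. Proof of the theorem

Let t = |V(H)|, so that no graph in 𝒞 has a Kₜ minor.

- **(1) ⇒ (2)** is Lemma 5.
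- **(2) ⇒ (4).** Let d bound Sep(G,t) on 𝒞. Apply Lemma 2 and take a = (d+1)·2^δ. The empty set S is covered because c(G) ≤ d ≤ a.
- **(4) ⇒ (5)** follows from Lemma 3, since c(G) ≤ Sep(G,1) ≤ a.
- **(5) ⇒ (1)** is Lemma 4.
- **(4) ⇒ (3) ⇒ (2)** is immediate, with f(k) = a(k+1). ∎

This also proves the additional statement in [1, Theorem 4.13] about the height of the tower of exponentials. Height one suffices for every H: by (4), Sep(G,k) ≤ a·2ᵏ for all k, and Sep(G,k) ≤ 2ᵏ for all sufficiently large k. That statement has to be read with a constant or threshold depending on 𝒞, as the class consisting of one large star shows.

## 5. Further consequences

Nothing in this section is needed for the theorem.

### One value of Sep suffices

Suppose G has no K_{p,p} minor, and take t = 2p. Lemma 2 uses d only to bound the number of components with a given neighbourhood K. That number is at most Sep(G,p) if |K| ≤ p. It is less than p if |K| > p, since otherwise contracting the components gives a K_{p,p} minor.

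So the proof works with d = max{p, Sep(G,p)}. A K_{p,p}-minor-free class is therefore MSO₂-orderable if and only if Sep(G,p) is bounded on it. This recovers [1, Theorem 4.12 and Corollary 4.18].

### Vertex sets suffice

Conditions (1)–(5) are also equivalent to MSO₁-orderability. In [1] this is deduced from Courcelle's theorem that MSO₁ and MSO₂ have the same expressive power on uniformly sparse graphs. Condition (5) gives a direct proof.

The forest F is a union of r matchings. For each such matching M, the minor G/M has a proper δ-colouring, by Lemma 1 and greedy colouring. Pull this colouring back to G. Its monochromatic edges are exactly the edges of M.

Thus rδ vertex sets define adjacency in F. The formula of Lemma 4 uses edges only through this adjacency relation, so it becomes an MSO₁-formula. The converse implication is trivial.

### The conjecture on VR-equational classes

A class is *VR-equational* if its adjacency structures form the image of the class of trees under an MSO transduction. Such a class need not exclude a minor.

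Blumensath and Courcelle conjectured that every VR-equational class with property SEP is MSO₂-orderable [1, Conjecture 4.25]. They proved this for complete d-partite graphs and for chordal graphs. They also proved that orderability is decidable for the smaller family of HR-equational classes.

We prove the conjecture using two published results.

- **Win's theorem [6].** Let r ≥ 3. If G is connected and c(G−S) ≤ (r−2)|S| + 2 for every S ⊆ V(G), then G has a spanning tree of maximum degree at most r.
- **Semi-linearity [7, Theorem 7.42].** Let 𝒞 be VR-equational and let ψ(X,Y) be an MSO₁-formula. The set of pairs (|X|,|Y|), over all assignments satisfying ψ in graphs of 𝒞, is a finite union of sets b + ℕp₁ + ⋯ + ℕpₗ with b, pᵢ ∈ ℕ². The bases b and periods pᵢ can be computed from ψ and a description of 𝒞 (see [1, Section 2.4]).

**Corollary.** *A VR-equational class is MSO₂-orderable if and only if it has property SEP, and this is decidable.*

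*Proof.* Apply semi-linearity to the formula "Y consists of exactly one vertex from each component of G−X". If some period has the form (0,n) with n > 0, then SEP fails. By Lemma 5 the class is then not orderable.

Otherwise every nonzero period has first coordinate at least 1. Let a ≥ 1 be an integer bounding the second coordinates of all bases and periods. Then c(G−S) ≤ a(|S|+1) for every G in the class and every S, so SEP holds.

In particular, G has at most a components. Each component G₀ satisfies c(G₀−S) ≤ 2a|S| for every nonempty S ⊆ V(G₀). By Win's theorem, G₀ has a spanning tree of maximum degree at most 2a+2. By Lemma 4 the class is orderable.

Inspecting the periods decides which of the two cases holds. ∎

## References

[1] A. Blumensath and B. Courcelle, Monadic second-order definable graph orderings, *Logical Methods in Computer Science* 10(1:2) (2014), 1–36. arXiv:1310.8148.

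[2] M. Elberfeld, M. Frickenschmidt and M. Grohe, Order invariance on decomposable structures, *Proceedings of LICS 2016*. arXiv:1606.06557.

[3] W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, *Mathematische Annalen* 174 (1967), 265–268.

[4] A. Langer, F. Reidl, P. Rossmanith and S. Sikdar, Linear kernels on graphs excluding topological minors. arXiv:1201.2780.

[5] G. Chen, Y. Egawa, K. Kawarabayashi, B. Mohar and K. Ota, Toughness of K_{a,t}-minor-free graphs, *Electronic Journal of Combinatorics* 18(1) (2011), P148.

[6] S. Win, On a connection between the existence of k-trees and the toughness of a graph, *Graphs and Combinatorics* 5 (1989), 201–205.

[7] B. Courcelle and J. Engelfriet, *Graph Structure and Monadic Second-Order Logic: A Language-Theoretic Approach*, Cambridge University Press, 2012.
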